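\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thmA}{Theorem A (inviscid instability)}
\newtheorem*{thmB}{Theorem B (viscous instability)}
\newtheorem*{corC}{Corollary C (first transition)}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\bk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\ttau}{\tilde\tau}
\newcommand{\tT}{\tilde T}
\newcommand{\ts}{\tilde s}
\newcommand{\tv}{\tilde v}

\title{Convex entropy and the destabilization of\\ arbitrary gas-dynamical shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barker, Freist\"uhler and Zumbrun found a convex equation of state, satisfying the standard assumptions of gas dynamics, for which some strong shocks are unstable. We show that every shock of every such gas can be destabilized, in two ways. A local change of the equation of state, small in $C^{1,\alpha}$ for any given $\alpha<1$, makes a prescribed shock inviscidly unstable; this range of $\alpha$ is optimal. A convex relabeling of the entropy, which leaves the Euler equations unchanged, makes all shocks in a prescribed compact set viscously unstable at once, each with arbitrarily many nonreal unstable eigenvalues. Viscosity and heat conductivity are any given positive constants, and the relabeling is small in $C^2$ when heat conduction dominates. Consequently, every pressure law in this class belongs to a gas whose shocks first lose stability, as their amplitude grows, through a pair of nonzero imaginary eigenvalues.
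\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Shock waves in a polytropic gas are inviscidly stable at every amplitude \cite{Er,M}, and their viscous profiles appear to be stable too. Spectral stability is known for weak shocks \cite{HuZ} and is supported numerically for all amplitudes \cite{HLyZ}. Humpherys \cite{Hu} has recently proved it for sufficiently strong shocks, in an explicit range of parameters. One would like to know how much of this follows from general thermodynamics and how much depends on the polytropic law.

We consider the Navier--Stokes equations in Lagrangian coordinates,
\begin{equation}\label{NS}
\tau_t-v_x=0,\qquad v_t+p_x=\Big(\frac{\mu v_x}{\tau}\Big)_x,\qquad
\Big(e+\frac{v^2}2\Big)_t+(pv)_x=\Big(\frac{\mu vv_x+\kappa T_x}{\tau}\Big)_x,
\end{equation}
with \emph{constant} $\mu,\kappa>0$, and the Euler equations, for which $\mu=\kappa=0$. Pressure and temperature come from an equation of state $e=\bar e(\tau,S)$ through $p=-\bar e_\tau$ and $T=\bar e_S$. We call $\bar e\in C^\infty((0,\infty)\times\R)$ a \emph{gas} if
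\begin{gather}
D^2\bar e>0,\qquad \bar e,\ p,\ T>0,\qquad p_{\tau\tau}>0,\qquad p_S>0,\tag{G}\label{G}\\
\bar e,\,p\to0\ \text{ as }S\to-\infty,\qquad \bar e,\,p\to\infty\ \text{ as }S\to+\infty,\qquad\text{for each }\tau.\tag{H}\label{H}
\end{gather}
These are convexity together with the conditions of Smith \cite{S} numbered (G1)--(G6) and (H1)--(H2) in \cite{BFZ}. The remaining conditions (H3)--(H4) there concern the limits $\tau\to0$ at fixed pressure and $\tau\to\infty$ along isentropes. We do not use them, and our constructions preserve them.

By a \emph{shock} we mean a Lax $1$-shock $(U_-,U_+)$; $3$-shocks are obtained by reflection. Its speed is $-m$, where $c_-<m<c_+$ and $c^2=\bar e_{\tau\tau}$. One has $\tau_+<\tau_-$ and $S_+>S_-$, and the shocks with a given left state are parametrized by $m$; see \cite{W} and \cite[\S3.2]{BFZ}. We identify a shock with the point $(\tau_-,e_-,\tau_+,e_+)\in\R^4$. By \cite[\S2.2]{BFZ}, its signed Lopatinski determinant $\Delta$ has the sign of
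\begin{equation}\label{lop}
Tc^2(1+m/c)-p_S\,[p],\qquad [p]=p_+-p_->0,
\end{equation}
with $T,c,p_S$ evaluated at $U_+$. The set of shocks and the sign of $\Delta$ depend only on the pressure law $p=\hat p(\tau,e)$.

Barker, Freist\"uhler and Zumbrun \cite[Theorem A]{BFZ} proved that some gases have inviscidly unstable shocks: for $\bar e=e^S/\tau+C^2e^{S/C^2-\tau/C}$ with $C$ large, $\Delta$ changes sign. For this gas they found numerically that viscous and inviscid stability agree. They saw purely viscous instability and complex eigenvalue crossings only in computations for an artificial system. Their principal open question was whether the \emph{first} loss of stability along a Hugoniot curve can escape the inviscid theory. Since then, Hopf bifurcation has been found numerically for a related equation of state on a bounded interval \cite{BMZ}, and Bolotin and Treschev \cite{BT} have obtained loss of stability through a complex pair for model systems with piecewise linear flux. Neither result concerns shock profiles of \eqref{NS}.

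This leaves two questions for gas dynamics. \emph{Is instability confined to special gases and strong shocks? Can any condition on the Euler equations, together with convexity, guarantee viscous stability of a given shock?} Both answers are negative.

\begin{thmA}
Let $\bar e$ be any gas and $(U_-,U_+)$ any of its shocks. For all $\alpha\in(0,1)$ and $\delta>0$ there is a gas $\bar e_1$ for which $(U_-,U_+)$ is a shock with $\Delta<0$, such that $\bar e_1=\bar e$ outside the disc of radius $\delta$ about $(\tau_+,S_+)$ and $\|\bar e_1-\bar e\|_{C^{1,\alpha}}<\delta$.
\end{thmA}

For a convex increasing diffeomorphism $f$ of $\R$, put
\[
\bar e_f(\tau,S)=\bar e(\tau,f(S)).
\]
This is a gas with the same pressure law as $\bar e$, and hence with the same Euler equations (Lemma \ref{l:relabel}). An \emph{unstable eigenvalue} of a shock is a $\lambda$ with $\Re\lambda>0$ such that \eqref{NS}, linearized about the viscous profile in the co-moving frame, has a nonzero solution that is proportional to $e^{\lambda t}$ and decays exponentially as $x\to\pm\infty$. Our main result is the following.

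\begin{thmB}
Let $\bar e$ be any gas, $\cK$ any compact set of its shocks, and $n\ge1$.

\textup{(i)} For all $\mu,\kappa>0$ there is a convex increasing diffeomorphism $f$ such that, for the gas $\bar e_f$, every shock in $\cK$ has at least $n$ distinct conjugate pairs of nonreal unstable eigenvalues.

\textup{(ii)} Given $\delta\in(0,1)$, if $\kappa/\mu$ is sufficiently large, then $f$ can be chosen with
\[
|f(0)|\le\delta,\qquad |f'-1|\le\delta,\qquad 0<f''\le\delta .
\]
\end{thmB}

\begin{corC}
Let $\bar e$ be any gas, and let $\mu,\kappa>0$. Fix $U_-$ and an arc $c_-<m\le m_1$ of its Hugoniot curve on which $\Delta>0$; every sufficiently short arc has this property. Then there are a gas $\bar e_f$ and a speed $m_*\in(c_-,m_1)$ such that:

\textup{(a)} shocks with $m\le m_*$ have no unstable eigenvalue, while some shocks with $m$ arbitrarily close to $m_*$ do;

\textup{(b)} for $m$ near $m_*$, all unstable eigenvalues are nonreal;

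\textup{(c)} at $m=m_*$ there is a pair of nonzero purely imaginary eigenvalues.
\end{corC}

\subsection{Inviscid analysis}
Applied to a polytropic gas, Theorem A recovers the existence statement \cite[Theorem A(i)]{BFZ}. The gas may now be polytropic outside an arbitrarily small disc, and the unstable shock may have any Mach number greater than one. Since \eqref{lop} depends continuously on the derivatives of $\bar e$ up to order two, the theorem fails for $\alpha=1$ whenever $\Delta>0$ initially. In that case some convex combination of $\bar e$ and $\bar e_1$ is a gas for which $\Delta=0$. The proof raises $p_S$ at $U_+$ by adding a thin convex ridge that is almost parallel to the isentropes.

\subsection{Viscous analysis}
For $\bar e=\tau^{1-\gamma}e^S$, the gases of Theorem B obey exactly the law $p=(\gamma-1)e/\tau$. Thus no inviscid criterion, in any dimension, distinguishes them from the polytropic gas. Theorem B and Corollary C answer questions (ii)--(iv) of \cite{BFZ} affirmatively for \eqref{NS} itself, with Hopf bifurcation understood spectrally, as it is there. The set $\cK$ may contain shocks of any amplitude. It cannot be enlarged to include zero-amplitude limits, because the weak shocks of a fixed gas are stable \cite{HuZ}.

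When $\kappa/\mu$ is large, a profile begins with a long thermal precursor in which the flow is supersonic. We let $f''$ oscillate in a thin entropy window inside the precursor. The isothermal sound speed then carries a modulation that travels supersonically through the gas. Such a modulation amplifies waves, an effect known from electromagnetic theory \cite{Ca}. The amplified sound is swept downstream, so this alone gives no eigenvalue. A second wave number in the window converts sound to heat and heat to sound, and conduction carries the heat back upstream. This closes a feedback loop.

The construction gives very accurate approximate eigenfunctions near the window. To obtain true eigenvalues we adapt the passage from quasimodes to resonances due to Stefanov--Vodev \cite{SV} and Tang--Zworski \cite{TaZ}. It requires little information about the rest of the profile, which may contain isothermal subshocks and other windows. This is what allows one gas to serve for all shocks in $\cK$. The freedom to change the temperature while keeping the pressure law is classical; see \cite{MP} and \cite[\S3.3]{BFZ}.

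\subsection{Discussion and open problems}
Our gases have large third derivatives, and those of Theorem B have small Prandtl number. We make no claim about any particular physical substance. We also do not prove that the imaginary pair in Corollary C is unique, is simple, or crosses with nonzero speed. Such information would be needed to deduce time-periodic solutions from \cite{TZ}. Finally, it would be interesting to know whether $C^2$ in Theorem B(ii) can be replaced by some $C^{2,\alpha}$.

\bigskip
\centerline{\bf PART I. INVISCID INSTABILITY}

\section{A local change of the equation of state}

\begin{proof}[Proof of Theorem A]
Use coordinates $(y,z)=(\tau-\tau_+,S-S_+)$. Decrease $\delta$ so that the closed $\delta$-disc lies in $\tau>0$ and omits $(\tau_-,S_-)$. Fix $A$ with $A[p]>2T_+(c_+^2+1)$. Let $\chi\ge0$ be smooth, supported in the unit disc, and equal to $1$ near $0$. Choose smooth functions $\psi,k$ on $\R$ with $\psi''\ge0$ and $k'''\le0$ both compactly supported, and
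\[
\psi(0)=\psi'(0)=0,\quad\psi''(0)=1,\qquad k(0)=k'(0)=k''(0)=0,\quad k'''=-1\text{ on }[-1,1].
\]
For small $a>0$ put $\Psi(t)=Aa^2\psi(a^{-3/2}t)$ and $W(y,z)=\chi(y,z)\Psi(z-ay)$. On bounded sets $\Psi,\Psi'=O(a^{1/2})$, $\Psi''=O(a^{-1})$ and $\Psi'''=O(a^{-5/2})$. Hence
\begin{equation}\label{ridge}
D^2W=\chi\Psi''\begin{pmatrix}a^2&-a\\-a&1\end{pmatrix}+O(a^{1/2}),\qquad W,\ DW,\ W_{yyy}=O(a^{1/2}).
\end{equation}
For small $r>0$ define
\[
\bar e_1=\bar e+r^2W(y/r,z/r)+a^{1/4}\chi(y/\delta,z/\delta)\,r^2k(y/r).
\]
Since $k''$ is bounded, the last term is $O(a^{1/4})$ in $C^2$, uniformly in $r$. Its third $y$-derivative is
\[
a^{1/4}r^{-1}\chi(y/\delta,z/\delta)k'''(y/r)+O(a^{1/4}).
\]
The first summand here is nonpositive. On the support of $W(\cdot/r)$ it equals $-a^{1/4}/r$, and so it dominates the contribution $O(a^{1/2}/r)$ of $W$. Together with \eqref{ridge} this gives
\[
D^2\bar e_1\ge D^2\bar e-Ca^{1/4}I,\qquad (\bar e_1)_{\tau S}\le\bar e_{\tau S}+Ca^{1/4},\qquad(\bar e_1)_{\tau\tau\tau}\le\bar e_{\tau\tau\tau}+Ca^{1/4},
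\]
with $C$ independent of $a$ and $r$. Also $\|\bar e_1-\bar e\|_{C^{1,\alpha}}\le Ca^{1/4}+C_ar^{1-\alpha}$. Take $a$ small and then $r$ small. Then $\bar e_1$ is a gas and is as close to $\bar e$ as required.

The values of $e,p,T$ at $U_\pm$ are unchanged, and so is $c_-$. At $U_+$, $c^2$ increases by $Aa<1$ and $p_S$ increases by $A$. Thus $(U_-,U_+)$ is still a shock. For the new gas, $p_S[p]>2Tc^2>Tc^2(1+m/c)$ at $U_+$, so $\Delta<0$ by \eqref{lop}.
\end{proof}

\bigskip
\centerline{\bf PART II. VISCOUS INSTABILITY}
\medskip

Section \ref{s:prof} describes the profiles for large $\kappa$. Section \ref{s:eig} shows that approximate eigenvalues lie near true ones, and Section \ref{s:win} constructs approximate eigenvalues. By rescaling $(x,t)$ we take $\mu=1$ in these three sections. We write
\[
\eps=\kappa^{-1/2},\qquad L=(\log\kappa)^2 .
\]

\section{Relabeled entropy and shock profiles}\label{s:prof}

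\subsection{Admissible relabelings}
\begin{lemma}\label{l:relabel}
If $\bar e$ is a gas and $f$ is a convex increasing diffeomorphism of $\R$, then $\bar e_f$ is a gas with the same pressure law.
\end{lemma}

\begin{proof}
The values of $e,p,p_{\tau\tau}$ at $(\tau,S)$ are those of $\bar e$ at $(\tau,f(S))$, while $T$ and $p_S$ are multiplied by $f'$. The Hessian is $J(D^2\bar e)J+\operatorname{diag}(0,f''\bar e_S)$, where $J=\operatorname{diag}(1,f')$.
\end{proof}

Fix $\bar e$, $\cK$ and $\delta$. To gain some room for convexity, we first relabel by
\[
f_0(s)=s+\tfrac\delta2\log(1+e^s).
\]
Until the end of Section \ref{s:win}, the letters $e,p,c$ refer to $\bar e_{f_0}$ as functions of $(\tau,s)$, and we put $\theta=e_s>0$ and $b=p_s=-\theta_\tau>0$. With each shock we associate the functions
\[
\ell(\tau)=p_--m^2(\tau-\tau_-),\qquad q=\ell-p,\qquad h=e-e_-+\int_{\tau_-}^\tau\ell,\qquad\beta=m^2-c^2 .
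\]
On the set $\{\tau_+\le\tau\le\tau_-,\ q\ge0,\ h\ge0\}$ we have $p\le p_+$ and $e\ge e_-$. By \eqref{H}, these sets for all shocks in $\cK$ lie in the interior of one compact rectangle $\cQ$. Let $I$ be its projection on the $s$-axis, and let $\eta_0=\frac12\min_If_0''/f_0'$.

A family $V=V_\kappa\in C_c^\infty(\R)$, defined for large $\kappa$, is \emph{admissible} if there are $C$ and finitely many levels $s_j\in\operatorname{int}I$, all independent of $\kappa$, such that
\begin{equation}\label{adm}
|V|\le\eta_0,\qquad|V'|\le C\kappa,\qquad\operatorname{supp}V\subset\bigcup_j\{|s-s_j|\le CL/\kappa\}.
\end{equation}
Given such a family, let $\varphi(s)=\exp\int_{-\infty}^sV$, so that $\varphi=1+O(L/\kappa)$. Solve $f_1'=\varphi(f_1)$, $f_1(0)=0$, and set $f=f_0\circ f_1$. With $s=f_1(S)$,
\begin{equation}\label{fder}
f'=\varphi f_0',\qquad f''=\varphi^2(f_0''+f_0'V).
\end{equation}
For large $\kappa$, therefore, $f$ satisfies the bounds of Theorem B(ii), and $\bar e_f$ is a gas. We study this gas in the coordinates $(\tau,s)$. Its energy and pressure are $e$ and $p$, and its temperature is $T=\varphi(s)\theta$. Thus
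\begin{equation}\label{Tder}
T_\tau=-\varphi b,\qquad T_s=\varphi d,\qquad\text{where }\ d=\theta_s+V\theta .
\end{equation}
Since $f_0''+f_0'V>0$, both $d$ and the squared isothermal sound speed $c_T^2=c^2-b^2/d$ are positive for $(\tau,s,V)\in\cQ\times[-\eta_0,\eta_0]$. By compactness they are bounded away from zero.

\subsection{The profile equations}
By Gilbarg's theorem \cite{Gi} (see also \cite[\S6]{BFZ}), each shock of a gas has a viscous profile. It is unique up to translation, is transversal, and converges exponentially to its end states. It lies between the two isoclines of the traveling-wave equations, so $\tau$ strictly decreases and $T$ strictly increases along it. In the co-moving frame these equations are $v'=m\tau'$ and
\begin{equation}\label{ode}
\tau'=-\frac{\tau q}m,\qquad T'=\frac{m\tau h}{\kappa}.
\end{equation}
Hence the profile lies in $\cQ$, and
\begin{equation}\label{basic}
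q>0,\qquad\int_\R q\,dx\le C,\qquad0<T'\le C/\kappa .
\end{equation}
From \eqref{Tder} we obtain
\begin{equation}\label{sode}
s'=\frac{T'/\varphi+b\tau'}d=\frac{\tau b}{md}\,y(\tau,s),\qquad y:=\frac{m^2h}{\kappa\varphi b}-q .
\end{equation}

\begin{lemma}\label{l:TV}
Let $V$ be admissible and $\kappa$ large. Along the profile of any shock in $\cK$, the functions $\tau$, $s$, $\varphi(s)$ and $V(s)$ have total variation $O(L)$.
\end{lemma}

\begin{proof}
On $\cQ$ we have $y_{\tau\tau}=p_{\tau\tau}+O(1/\kappa)>0$. Let $s_0\ne s_\pm$ be a regular value of $s(x)$. The signs of $s'$ at successive crossings of $s_0$ alternate. By \eqref{sode} they are the signs of the convex function $y(\cdot,s_0)$ at a decreasing sequence of points, so there are at most three crossings. By Sard's theorem and the area formula, $F(s(\cdot))$ has variation at most $3\int_I|F'|$ for every smooth $F$. Now use \eqref{adm} and the monotonicity of $\tau$.
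\end{proof}

\subsection{The thermal precursor}
\begin{lemma}\label{l:pre}
For each $\bk_*\in\cK$ there are constants $C,\rho_0>0$ and a point $(\tau_*,s_*)\in\operatorname{int}\cQ$, at which the functions associated with $\bk_*$ satisfy $q=0$, $h>0$, $\beta>0$, with the following property. Let $0<\rho\le\rho_0$, let $V$ be admissible, and let $\kappa$ be large, depending on $\rho$ and $V$. If $\bk\in\cK$, $|\bk-\bk_*|\le\rho$ and $|s_1-s_*|\le\rho$, then a translate of the profile of $\bk$ has $s(0)=s_1$ and
\[
q\le C/\kappa,\qquad|s-s_1|\le C\kappa^{-1/5},\qquad|\tau-\tau_*|\le C\rho\qquad\text{for }|x|\le\kappa^{4/5}.
\]
\end{lemma}

\begin{proof}
In this proof the subscripts $\pm$ refer to $\bk_*$. Its Rayleigh arc $\Gamma=\{q=0,\ \tau_+\le\tau\le\tau_-\}$ is a graph $s=\Sigma(\tau)$ with $\Sigma'=-\beta/b$. The convex function $p(\cdot,s_-)$ equals $\ell$ at $\tau_-$ and is less than $\ell$ at $\tau_+$. So $s>s_-$, and hence $\theta>\theta_-$, at all points of $\Gamma$ other than $(\tau_-,s_-)$.

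Choose $0<\delta_1<\tau_--\tau_+$ so small that $\beta>0$ on
\[
\mathcal U=\{(\tau,s)\in\cQ:\ |\tau-\tau_-|\le2\delta_1,\ |\theta-\theta_-|\le2\delta_1\}.
\]
Then choose $0<\delta_2<\delta_1/5$ so that $\tau>\tau_--\delta_1$ at all points of $\Gamma$ where $\theta\le\theta_-+5\delta_2$.

By \eqref{basic}, the profile of $\bk$ satisfies $\int q\,dT=O(1/\kappa)$. So it has a point with $3\delta_2\le T-\theta_-\le4\delta_2$ and $q=O(1/\kappa)$. This point is within $O(\rho+1/\kappa)$ of $\Gamma$, and therefore has $\tau>\tau_--2\delta_1$. By monotonicity, the part of the profile where $T\le\theta_-+3\delta_2$ lies in $\mathcal U$. On that part
\[
q'=-\beta\tau'-bs'=\frac\tau m\Big(\beta+\frac{b^2}d\Big)q-\frac{bT'}{\varphi d}\ \ge\ \frac qC-\frac C\kappa .
\]
The temperature needs a distance at least $\kappa/C$ to rise by $\delta_2$. Integrating backward, we find $q\le C/\kappa$ wherever $T\le\theta_-+2\delta_2$. There we have $\tau',s'=O(1/\kappa)$ and $s=\Sigma(\tau)+O(\rho+1/\kappa)$, with $\Sigma'\le-1/C$.

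Take $(\tau_*,s_*)\in\Gamma$ with $\theta=\theta_-+\delta_2$. Then $h>0$ at this point, because $dh=\theta\,ds$ along $\Gamma$. The profile crosses the level $s_1$ within $O(\rho)$ of $(\tau_*,s_*)$, and the bounds on $\tau',s',T'$ give the rest.
\end{proof}

\section{The eigenvalue equations}\label{s:eig}

In this section $V$ is a fixed admissible family and $\kappa$ is large. All estimates are uniform over $\cK$, and $\|\cdot\|$ denotes the $L^2$ norm or the $L^2$ operator norm.

\subsection{A first-order system}
With $P=p-v_x/\tau$ and $J=\kappa T_x/\tau$, the momentum and energy equations read $v_t+P_x=0$ and $e_t+Pv_x=J_x$. On the profile, $P=\ell$, $J=mh$ and $v'=-\tau q$. Denote perturbations by tildes, replace $\partial_t$ by $\lambda+m\partial_x$, and set
\[
a=m\ttau-\tv,\qquad u=\tilde P+m^2\ttau,\qquad H=\tilde e+\ell\ttau,\qquad W=\eps(\tilde J-mH).
\]
The linearized energy equation becomes $\lambda H+mH'+v'u=\tilde J'$, and the eigenvalue problem is
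\begin{equation}\label{eig}
\begin{aligned}
a'&=-\lambda\ttau,\\
u'&=\lambda(a-2m\ttau),\\
m\ttau'&=-\lambda\ttau+\tau(\beta\ttau+b\ts-u)-q\ttau,\\
\eps^{-1}\tT'&=\tau W+\eps m(\tau H+h\ttau),\\
\eps^{-1}W'&=\lambda H-\tau qu,
\end{aligned}
\qquad\text{where}\quad
\begin{aligned}
\ts&=\frac{\tT/\varphi+b\ttau}d,\\
H&=\theta\ts+q\ttau .
\end{aligned}
\end{equation}
For $Z=(a,u,\ttau,\tT,W)$ we write this as
\[
\cT(\lambda)Z:=EZ'-N(x,\lambda)Z=0,\qquad E=\operatorname{diag}(1,1,m,\eps^{-1},\eps^{-1}),
\]
and regard $\cT(\lambda)$ as an operator from $H^1$ to $L^2$. Split $N=N_0+N_1$, where $N_1$ collects the terms with a factor $q$. For $\lambda$ in a compact set, Lemma \ref{l:TV} and \eqref{basic} give
\begin{equation}\label{Nbounds}
|N_0|+|N_1|\le C,\qquad\operatorname{Var}N_0\le CL,\qquad\int_\R|N_1|^2\,dx\le C .
\end{equation}

\begin{lemma}\label{l:frozen}
Let $\lambda$ range over a compact subset of $\{\Re\lambda>0\}$. For each $x_0$, the constant-coefficient operator $E\partial_x-N_0(x_0,\lambda)$ has a Green kernel, analytic in $\lambda$, with
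\begin{equation}\label{green}
|G_{x_0}(x)|\le C\big(e^{-|x|/C}+\eps e^{-\eps|x|/C}\big).
\end{equation}
Moreover, $\cT(\lambda)$ is Fredholm of index zero, and it is invertible unless $\lambda$ is an eigenvalue.
\end{lemma}

\begin{proof}
In blocks of sizes $3$ and $2$, write
\[
E^{-1}N_0=\begin{pmatrix}A_{11}&A_{12}\\ \eps A_{21}&\eps A_{22}\end{pmatrix}.
\]
The eigenvalues $z$ of $A_{11}$ satisfy $(\lambda+mz)^2-z^2(\lambda+mz)/\tau-c_T^2z^2=0$. If $z$ is imaginary, this forces $\Re\lambda\le0$. So $A_{11}$ is hyperbolic, uniformly by compactness.

For small $\eps$ there are thus two complementary invariant subspaces. One is the graph of an $O(\eps)$ map from the first block to the second, and it carries the matrix $A_{11}+O(\eps)$. The other is the graph of $-A_{11}^{-1}A_{12}+O(\eps)$ over the second block. On this one $\ttau=O(\eps)$ by the first row of \eqref{eig}, so it carries the matrix
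\[
\eps\begin{pmatrix}0&\tau\\ \lambda\theta/(\varphi d)&0\end{pmatrix}+O(\eps^2).
\]
The eigenvalues of this matrix have real parts of order $\pm\eps$. The component of $E^{-1}F$ in the second subspace is $O(\eps)|F|$. This proves \eqref{green}.

The number of unstable eigenvalues of $E^{-1}N_0(x_0)$ is continuous in $x_0\in[-\infty,\infty]$, hence constant. Since $N_1\to0$ at $\pm\infty$, the last assertion is the standard Fredholm theorem for asymptotically hyperbolic systems \cite{Pa}.
\end{proof}

\begin{lemma}\label{l:large}
There are $\lambda_0>0$ and $C$, independent of $\kappa$, such that $\|\cT(\lambda_0)^{-1}\|\le C$.
\end{lemma}

\begin{proof}
Let $\cT(\lambda)Z=F$ with real $\lambda\ge1$; the constants below do not depend on $\lambda$. With $\tv=m\ttau-a$, the first three rows give
\begin{gather*}
\tv'=-\tau u+O(|\ttau|+|\tT|+|F|),\\
\lambda\tv+(u+m\tv-m^2\ttau)'=O(|F|),\qquad\lambda\ttau+m\ttau'=\tv'+O(|F|).
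\end{gather*}
Pair the second relation with $\tv$, integrate by parts, and use the first. This yields $\|(\tv,\tv',u)\|\le C\|(\ttau,\tT,F)\|$. Pairing the third with $\ttau$ then gives, for large $\lambda$,
\[
\lambda\|\ttau\|+\|(\tv,u)\|\le C\|(\tT,F)\|.
\]
Insert the last two rows into $\Re\langle W',\tT\rangle+\Re\langle W,\tT'\rangle=0$ to obtain
\[
\lambda\int\frac{\theta}{\varphi d}|\tT|^2+\int\tau|W|^2\le C\|(\tT,F)\|\,\|(\tT,W)\|.
\]
For a large fixed $\lambda=\lambda_0$ this gives $\|Z\|\le C\|F\|$. Invertibility follows from Lemma \ref{l:frozen}.
\end{proof}

\subsection{Approximate and true eigenvalues}
We use the following facts about the regularized determinant of a Hilbert--Schmidt operator $K$, with Hilbert--Schmidt norm $\|K\|_2$; see \cite[\S XI.6]{DS}. The function $\det_2(I+K)$ is analytic in $K$, vanishes exactly when $I+K$ is not invertible, and satisfies
\begin{equation}\label{carleman}
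|{\det}_2(I+K)|\le e^{\|K\|_2^2/2},\qquad\|{\det}_2(I+K)\,(I+K)^{-1}\|\le e^{(\|K\|_2^2+1)/2}.
\end{equation}

\begin{proposition}\label{p:quasi}
Let $\mathcal C\subset\{\Re\lambda>0\}$ be compact and $\kappa$ large. Suppose that $\lambda_1\in\mathcal C$ and
\[
\|\cT(\lambda_1)Z\|\le e^{-\kappa^{1/5}}\|Z\|\qquad\text{for some }Z\in H^1\setminus\{0\}.
\]
Then there is an eigenvalue within distance $1/\kappa$ of $\lambda_1$.
\end{proposition}

\begin{proof}
Work in a closed disc in $\{\Re\lambda>0\}$ whose interior contains $\mathcal C$ and $\lambda_0$. Define $R(\lambda)F(x)=\int G_{x_0}(x-x_0)F(x_0)\,dx_0$. Then $R$ maps $L^2$ to $H^1$, $\|R\|\le C$, and $\cT R=I+K_0$, where $K_0$ has kernel
\[
\big(N_0(x_0)-N_0(x)-N_1(x)\big)G_{x_0}(x-x_0).
\]
By \eqref{Nbounds}, $\int|N_0(x_0+z)-N_0(x_0)|^2dx_0\le CL|z|$. The square of the right side of \eqref{green}, multiplied by $1+|x|$, has integral bounded uniformly in $\eps$. Hence $\|K_0\|_2^2\le CL$.

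Put $R_1(\lambda)=R(\lambda)-\cT(\lambda_0)^{-1}K_0(\lambda_0)$. Then $\|R_1\|\le C\sqrt L$, and $\cT R_1=I+K$ with
\[
K(\lambda)=K_0(\lambda)-\cT(\lambda)\cT(\lambda_0)^{-1}K_0(\lambda_0).
\]
Since $\cT(\lambda)-\cT(\lambda_0)$ is bounded on $L^2$, we have $\|K\|_2^2\le CL$. Also $K(\lambda_0)=0$. So $\Phi=\det_2(I+K)$ is analytic, $\Phi(\lambda_0)=1$, and $|\Phi|\le e^{CL}$.

By Jensen's formula, $\Phi$ has $O(L)$ zeros $z_j$ in a slightly smaller disc. Dividing by their Blaschke product and applying Harnack's inequality, we get $|\Phi(\lambda)|\ge e^{-CL}\prod_j|\lambda-z_j|$ near $\mathcal C$. Some circle about $\lambda_1$ of radius less than $1/\kappa$ stays at distance at least $\kappa^{-2}$ from every $z_j$. On this circle \eqref{carleman} gives
\[
\|\cT^{-1}\|=\|R_1(I+K)^{-1}\|\le e^{CL\log\kappa}.
\]
If the circle enclosed no eigenvalue, $\cT^{-1}$ would be analytic inside it, and the same bound would hold at $\lambda_1$ by the maximum principle. This contradicts the hypothesis, because $L\log\kappa=o(\kappa^{1/5})$.
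\end{proof}

\section{A resonant entropy window}\label{s:win}

\subsection{Definition of the window}
Fix $\bk_*\in\cK$ and the point $(\tau_*,s_*)$ of Lemma \ref{l:pre}. In this section $m,\tau,\theta,b,c,\beta,h$ denote the positive \emph{constants} obtained by evaluation at this shock and this point. Put $d_0=\theta_s(\tau_*,s_*)$ and
\[
d_1=d_0+\frac{b^2}\beta,\qquad b_0=\frac b{d_0},\qquad c_T^2=c^2-\frac{b^2}{d_0},\qquad k_1=\frac1{m-c_T},\qquad k_2=\frac1{m+c_T}.
\]
Since $0<c_T<c<m$, we have $k_1>k_2>0$ and
\[
g:=\frac{\beta^{-1}-k_1k_2}{k_1-k_2}>0 .
\]
Fix an open disc $\Omega$ with closure in $\{\Re\zeta>0\}$. We choose it to contain a real point $\zeta_0$ with $k_1k_2\zeta_0^2<g^2$, and a smaller disc $\Omega_1$ on which $k_2\Re\zeta\ge g+1$.

Let $\mathcal F$ be the set $\{\pm k_2,\pm(k_1-k_2)\}$, which has two or four elements. Note that $0,\pm k_1\notin\mathcal F$. For small $\eta>0$ take a smooth function $\chi$ supported in $[0,L/\eta]$ and equal to $1$ on $[1,L/\eta-1]$, with $0\le\chi\le1$ and $|\chi'|\le2$. The \emph{window at level} $s_1$ is
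\begin{equation}\label{window}
V(s)=\frac{d_1}\theta\big(r(X)-1\big),\qquad r(X)=1+\eta\chi(X)\sum_{k\in\mathcal F}e^{ikX},\qquad X=\frac{\eta^2d_1}{m\tau h}\,\kappa(s-s_1).
\end{equation}
It is real, and it satisfies \eqref{adm} when $\eta$ is small.

\begin{proposition}\label{p:win}
For every sufficiently small $\eta>0$ the following holds. Let $|s_1-s_*|\le\eta^2$, let $V$ be any admissible family that equals \eqref{window} in a fixed neighborhood of $s_1$, and let $n\ge1$. Then, for all large $\kappa$, every shock $\bk\in\cK$ with $|\bk-\bk_*|\le\eta^2$ has at least $n$ distinct eigenvalues with $\Re\lambda>0$ and $\Im\lambda>0$.
\end{proposition}

The proof occupies the rest of this section. We look for eigenvalues of the form
\begin{equation}\label{lambda}
\lambda=\eta^2\Lambda,\qquad\Lambda=i+\eta\zeta,\qquad\zeta\in\Omega .
\end{equation}
From now on the constants $C$, and those implied by $O(\cdot)$, do not depend on $\eta$, $\kappa$, $\zeta$, $\bk$, $s_1$ or the family $V$. We take $\eta$ small first. Then we take $\kappa$ large, depending on $\eta$ and $V$.

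\subsection{Reduction to coupled modes}
Put $\eps_1=\eps/\eta$, and let $\one$ be the indicator function of $[0,L]$.

\begin{lemma}\label{l:nf}
There is a linear system for $(w,\Theta)\in\mathbb C^2\times\mathbb C^2$ on $t\in\R$, analytic in $\zeta\in\Omega$, of the form
\begin{equation}\label{nf}
\begin{aligned}
\frac{dw}{dt}&=\begin{pmatrix}-k_1\zeta&g\one\\ g\one&-k_2\zeta\end{pmatrix}w+\one\begin{pmatrix}0\\ \Theta_1+\Theta_2\end{pmatrix}+O(\eta)w+O(\eta)\Theta,\\
\frac{d\Theta}{dt}&=\eps_1\left[\frac\omega\eta\begin{pmatrix}\Theta_1\\-\Theta_2\end{pmatrix}+c_0\one\begin{pmatrix}w_2\\-w_2\end{pmatrix}+O(\eta)w+O(1)\Theta\right],
\end{aligned}
\end{equation}
each of whose solutions yields, for $|t|\le\eta\kappa^{3/4}$, a solution $Z$ of \eqref{eig} with $\lambda$ as in \eqref{lambda}. Here $\Re\omega>0$ and $c_0\ne0$ are constants independent of $\eta$ and $\kappa$. The variable $t=\eta X$ satisfies $t=0$ at $x=0$ and $dt/dx\asymp\eta^3$. The norms $|Z|$ and $|(w,\Theta)|$ are comparable uniformly in $\kappa$.
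\end{lemma}

\begin{proof}
\emph{Step 1: the variable $X$.}
Apply Lemma \ref{l:pre} with $\rho=\eta^2$. For $|x|\le\kappa^{4/5}$, $V$ is given by \eqref{window}, and the profile coefficients differ by $O(\eta^2)$ from the constants fixed above. To the same accuracy we may replace $d$ by $d_0+d_1(r-1)$, so that
\begin{equation}\label{dr}
d+b^2/\beta=d_1r .
\end{equation}
With $y$ as in \eqref{sode}, the function $z=\kappa y$ is bounded, because $q=O(1/\kappa)$. Hence $X'=O(\eta^2)$. We have $y_s=b+O(\eta^2)$ and $y_\tau=\beta+O(\eta^2)$, so \eqref{ode} and \eqref{sode} give
\[
z'=\frac\tau m\Big[\Big(\beta+\frac{b^2}d\Big)z-\frac{\beta m^2h}b\Big]+O(\eta^2).
\]
The coefficient of $z$ is at least $1/C$ and has derivative $O(\eta^2)$. Integrating backward from $x=\kappa^{4/5}$, we see that the bracket is $O(\eta^2)$ for $|x|\le\frac12\kappa^{4/5}$. By \eqref{sode} and \eqref{dr},
\[
\kappa s'=\frac{m\tau h}{d_1r}+O(\eta^2),\qquad\text{that is,}\qquad\frac{dx}{dX}=\frac{r+O(\eta^2)}{\eta^2}.
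\]
Thus $X$ can be used as the independent variable on $|X|\le\kappa^{3/4}$. Denote $d/dX$ by a dot and put $\hat W=W/\eta$. Then \eqref{eig} becomes
\begin{equation}\label{Xsys}
\begin{gathered}
\dot a=-r\Lambda\ttau,\qquad\dot u=r\Lambda(a-2m\ttau),\qquad\eta^2m\dot{\ttau}=r\tau(\beta\ttau+b\ts-u),\\
\dot{\tT}=\eps_1r\tau\hat W,\qquad\dot{\hat W}=\eps_1r\Lambda\theta\ts,\qquad\text{where }\ \ts=(\tT+b\ttau)/d .
\end{gathered}
\end{equation}
This holds up to errors in the coefficients of the right sides, of size $O(\eta^2)$ in the first line and $O(\eps_1\eta^2)$ in the second. We call such errors \emph{negligible}. We extend the system to all $X\in\R$ by setting the errors equal to zero outside $|X|\le\kappa^{3/4}$.

\emph{Step 2: removal of the viscous mode.}
With $Y=(a,u,\tT,\hat W)$, the system has the form
\[
\dot Y=F_{11}Y+F_{12}\ttau,\qquad\eta^2\dot{\ttau}=F_{21}Y+F_{22}\ttau,
\]
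with bounded coefficients and $\Re F_{22}\ge1/C$. We use the usual Riccati reduction \cite{Ch}. The subspace $\ttau=\mathsf p(X)Y$ is invariant if
\[
\eta^2\dot{\mathsf p}=F_{22}\mathsf p+F_{21}-\eta^2\mathsf p\,(F_{11}+F_{12}\mathsf p).
\]
Let $\ttau=\mathsf p_0(X)Y$ be the solution of $\beta\ttau+b\ts=u$. Then $\mathsf p_0$ and $\dot{\mathsf p}_0$ are bounded, and $F_{22}\mathsf p_0+F_{21}=O(\eta^2)$. Integrating the equation for $\mathsf p-\mathsf p_0$ from $+\infty$ gives a contraction in $L^\infty$. Its fixed point is analytic in $\zeta$ and satisfies $\mathsf p=\mathsf p_0+O(\eta^2)$.

On this invariant subspace we may therefore substitute $\ttau=\mathsf p_0Y$, with negligible errors. Put $\hat u=u-b_0\tT$. By \eqref{dr} and the identity $k_1k_2=d_0/(\beta d_1)$, the substitution reads
\[
r\ts=\frac{\tT}{d_0}+b_0k_1k_2\hat u,\qquad r\ttau=k_1k_2\hat u+(r-1)\frac u\beta .
\]
With $W_1=\hat W+\eps_1\theta b_0a$ we obtain, again up to negligible errors,
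\begin{equation}\label{red}
\begin{gathered}
\frac d{dX}\binom a{\hat u}=\Lambda M(c_T)\binom a{\hat u}+\Lambda(r-1)M(c)\binom a{\hat u+b_0\tT},\\
\dot{\tT}=\eps_1r\tau W_1,\qquad\dot W_1=\eps_1\Lambda\theta\Big(\frac{\tT}{d_0}-\frac{b_0}\beta(r-1)(\hat u+b_0\tT)\Big),
\end{gathered}
\end{equation}
where
\[
M(c)=\begin{pmatrix}0&-1/(m^2-c^2)\\ 1&-2m/(m^2-c^2)\end{pmatrix}.
\]

\emph{Step 3: averaging.}
The matrix $M(c_T)$ has eigenvalues $-k_1,-k_2$, with eigenvectors $R_1=(k_2,1)^T$ and $R_2=(k_1,1)^T$. Using $2mk_1k_2=k_1+k_2$, one checks that
\[
M(c)=M(c_T)-g(k_1-k_2)\binom1{2m}\begin{pmatrix}0&1\end{pmatrix},\qquad(k_1-k_2)\binom1{2m}=\frac{k_1}{k_2}R_1-\frac{k_2}{k_1}R_2 .
\]
Substitute $(a,\hat u)^T=\sum_je^{-ik_jX}w_jR_j$ and $t=\eta X$ in \eqref{red}. In the terms containing $r-1$, the coupling between $w_1$ and $w_2$ acquires the phases $e^{\pm i(k_1-k_2)X}$. The coupling between $w_j$ and the thermal variables acquires the phases $e^{\pm ik_jX}$. The other terms acquire no phase. By the choice of $\mathcal F$, the nonoscillating part of the system is, to leading order and with $\one$ in place of $\chi$,
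\begin{equation}\label{avg}
\begin{aligned}
\frac{dw_1}{dt}&=-k_1\zeta w_1-\frac{igk_1}{k_2}\one w_2,&\qquad
\frac{dw_2}{dt}&=-k_2\zeta w_2+\frac{igk_2}{k_1}\one w_1+\frac{ib_0k_2}{\beta k_1(k_1-k_2)}\one\tT,\\
\frac{d\tT}{dt}&=\frac{\eps_1\tau}\eta W_1,&\qquad
\frac{dW_1}{dt}&=\frac{i\eps_1\theta}{\eta d_0}\tT-\frac{i\eps_1\theta b_0}\beta\one w_2 .
\end{aligned}
\end{equation}
Let $\mathcal M$ be the matrix of \eqref{avg}. Up to errors of the sizes allowed in \eqref{nf}, the full matrix is $\mathcal M+\mathcal E$. Here $\mathcal E$ consists of constant multiples of $\chi(t/\eta)e^{ikt/\eta}$, for finitely many fixed $k\neq0$, and of $\chi(t/\eta)-\one(t)$. Its upper two rows are $O(1)$ and its lower two rows are $O(\eps_1)$. Put
\[
Q(t)=\int_{-\infty}^te^{-(t-t')}\mathcal E(t')\,dt',\qquad\text{so that}\quad\frac{dQ}{dt}=\mathcal E-Q .
\]
Integrate the oscillating terms by parts, and note that $\chi(t/\eta)-\one(t)$ has $L^1$ norm at most $2\eta$. This shows that the upper rows of $Q$ are $O(\eta)$ and the lower rows are $O(\eps_1\eta)$. The substitution $I+Q$ changes $\mathcal M+\mathcal E$ into
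\[
\mathcal M+(I+Q)^{-1}\big(\mathcal MQ-Q\mathcal M+\mathcal EQ+Q\big).
\]
Since $\eps_1\le\eta$, the added term has upper rows $O(\eta)$ and lower rows $O(\eps_1\eta)$. The substitution also preserves the sizes of the earlier errors.

Finally, let $\omega=(i\tau\theta/d_0)^{1/2}$ with $\Re\omega>0$, and set $\tT=\Theta_1+\Theta_2$ and $\tau W_1=\omega(\Theta_1-\Theta_2)$. The two coefficients coupling $w_1$ and $w_2$ in \eqref{avg} have product $g^2$. Multiplying $w_1$ and $w_2$ by suitable nonzero constants therefore gives \eqref{nf}.
\end{proof}

\subsection{The local Evans function}
Put $\nu=\eps_1\Re\omega/(2\eta)$, which tends to $0$ as $\kappa\to\infty$.

\begin{lemma}\label{l:evans}
There is an analytic function $\cD$ on $\Omega$ such that
\begin{equation}\label{Dbounds}
|\cD|\le e^{CL}\ \text{ on }\Omega,\qquad|\cD-1|\le\tfrac12\ \text{ on }\Omega_1,\qquad|\cD(\zeta_0)|\ge e^{L/C}.
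\end{equation}
If $\cD(\zeta)=0$, then \eqref{nf} has a solution with $\Theta_1(0)=1$ and $|(w,\Theta)(t)|\le e^{CL-\nu|t|}$ on $\R$.
\end{lemma}

\begin{proof}
Outside $[0,L]$ the principal part of \eqref{nf} is diagonal. As $t$ increases, $w$ decays at a rate of order one, $\Theta_2$ decays at rate $2\nu$, and $\Theta_1$ grows at rate $2\nu$. On each half-line use the supremum norm with weight $\exp(\nu\operatorname{dist}(t,[0,L]))$. In the variation-of-constants formula the error terms then define operators of norm $O(\eta+\eps_1/\nu)=O(\eta)$.

On $t\le0$, integrate $w$ and $\Theta_2$ from $-\infty$, and $\Theta_1$ from $0$. This gives a decaying solution, analytic in $\zeta$, with
\[
\Theta_1(0)=1,\qquad w(0),\ \Theta_2(0)=O(\eta).
\]

On $t\ge L$, prescribe $w(L)$ and $\Theta_2(L)$, and integrate $\Theta_1$ from $+\infty$. To estimate the resulting solution, first subtract from $w$ the solution of the $w$-equation with $\Theta=0$ and initial value $w(L)$. That solution decays at a rate of order one. It forces the $\Theta$-equation by a term of weighted $L^1$ norm $O(\eta\eps_1)|w(L)|$. So the remaining unknowns have norm $O(|\Theta_2(L)|+\eta\eps_1|w(L)|)$. Hence $\Theta_1(L)=\Pi(w(L),\Theta_2(L))$, where $\Pi$ is linear, analytic in $\zeta$, and satisfies
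\begin{equation}\label{Pi}
|\Pi(w,\Theta_2)|\le C\eta\,(\eps_1|w|+|\Theta_2|).
\end{equation}

Continue the left solution to $t=L$ and define
\[
\cD(\zeta)=\Theta_1(L)-\Pi(w(L),\Theta_2(L)).
\]
The coefficients of \eqref{nf} are bounded. This gives the first bound in \eqref{Dbounds}, and also the last assertion of the lemma.

For $\zeta\in\Omega_1$, the matrix multiplying $w$ in \eqref{nf} has Hermitian part at most $-I$. So $\sup|w|\le C\sup|\Theta|$ on $[0,L]$. Since $\eps_1L/\eta\to0$, it follows that $\Theta(L)-\Theta(0)\to0$ as $\kappa\to\infty$. Hence $\cD=1+O(\eta)$.

For $\zeta=\zeta_0$, the same matrix on $[0,L]$ is real and symmetric, with eigenvalues $g_+>0>g_-$. Let $n_\pm$ be unit eigenvectors. Because $g>0$, we may take both entries of $n_+$ positive. Put
\[
\xi_\pm=n_\pm\cdot\Big(w+\frac1{g_\pm}\binom0{\Theta_1+\Theta_2}\Big),\qquad\varrho=\frac{|(\xi_-,\Theta)|}{|\xi_+|}.
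\]
In the coordinates $(\xi_+,\xi_-,\Theta)$ the system has matrix $\operatorname{diag}(g_+,g_-,0,0)+O(\eta)$. Moreover $|\xi_+(0)|\ge1/C$ and $\varrho(0)\le C$. Thus $d\varrho/dt\le-g_+\varrho+C\eta(1+\varrho)^2$, and for small $\eta$ we obtain on $[0,L]$
\[
\varrho\le C(e^{-g_+t/2}+\eta),\qquad\frac{d\xi_+}{dt}=(g_++O(\eta))\xi_+,\qquad w=\xi_+(n_++O(\varrho)).
\]
Consequently $|\xi_+(L)|\ge e^{g_+L/2}/C$, and
\[
|w(L)|+\int_0^L|w|\,dt\le C|\xi_+(L)|,\qquad\int_0^Lw\,dt=\xi_+(L)\Big(\frac{n_+}{g_+}+O(\eta)\Big).
\]
On $[0,L]$ the propagator of the homogeneous $\Theta$-equation is $I+O(\eps_1L/\eta)$. Therefore
\[
\Theta(L)=O(1)+\eps_1\xi_+(L)\left[\frac{c_0\,n_{+,2}}{g_+}\binom1{-1}+O(\eta)\right].
\]
With \eqref{Pi} this gives $|\cD(\zeta_0)|\ge\eps_1|\xi_+(L)|/C-C$. The third bound follows, since $\log(1/\eps_1)=o(L)$.
\end{proof}

\subsection{Counting eigenvalues}
\begin{proof}[Proof of Proposition \ref{p:win}]
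Fix $\eta$ small enough for the preceding lemmas, and so small that \eqref{lambda} maps $\overline\Omega$ into the open first quadrant.

Suppose that $\cD(\zeta)=0$. Lemmas \ref{l:nf} and \ref{l:evans} give a solution $Z$ of \eqref{eig} on $|X|\le\kappa^{3/4}$, with $|Z|$ bounded below at $x=0$. Since $E^{-1}N$ is bounded, the $L^2$ norm of $Z$ on $|x|\le1$ is bounded below too. Where $|X|\ge\frac12\kappa^{3/4}$ we have $\nu|t|\ge\kappa^{1/4}/C$. Cutting $Z$ off in that region produces a function that satisfies the hypothesis of Proposition \ref{p:quasi}. Hence every zero of $\cD$ corresponds under \eqref{lambda} to a point within $1/\kappa$ of an eigenvalue in the open first quadrant.

Suppose now that the proposition fails. Then there are $\kappa_j\to\infty$ and shocks $\bk_j$, within $\eta^2$ of $\bk_*$, each with fewer than $n$ such eigenvalues. After passing to a subsequence, the zeros of the corresponding functions $\cD_j$ accumulate only on a finite set $\mathcal Z\subset\overline\Omega$. The functions
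\[
u_j=(\log\kappa_j)^{-2}\log|\cD_j|
\]
are uniformly bounded above, and they are eventually harmonic near each compact subset of $\Omega\setminus\mathcal Z$. By \eqref{Dbounds} they tend to zero on $\Omega_1$. The set $\Omega\setminus\mathcal Z$ is connected, so Harnack's inequality and unique continuation show that $u_j\to0$ locally uniformly there.

Apply the maximum principle for $\cD_j$ on a small circle about $\zeta_0$ that avoids $\mathcal Z$. It gives $\limsup u_j(\zeta_0)\le0$, which contradicts the last bound in \eqref{Dbounds}.
\end{proof}

\section{Instability and the first transition}

\begin{proof}[Proof of Theorem B]
We prove (ii) first, with $\mu=1$. For each $\bk_*\in\cK$, Proposition \ref{p:win} supplies a level $s_*$ and a number $\eta$, neither of which depends on the admissible family. Finitely many of the balls $|\bk-\bk_*|<\eta^2$ cover $\cK$. For each of them choose a level in $\operatorname{int}I$ within $\eta^2$ of its $s_*$, in such a way that these levels are distinct. Let $V$ be the sum of the corresponding windows \eqref{window}.

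For large $\kappa$ the supports of the windows are disjoint and shrink to the chosen levels. So $V$ is admissible, and Proposition \ref{p:win} applies in every ball. Thus, for all large $\kappa$, every shock in $\cK$ has $n$ distinct eigenvalues in the open first quadrant. Their conjugates are eigenvalues as well, since the linearized equations are real. The bounds on $f$ follow from \eqref{fder} and $f(0)=f_0(0)$.

For (i), replace $f(S)$ by $f(AS)$ with a constant $A>0$. As a function of $(\tau,e)$, the temperature is multiplied by $A$ and the pressure is unchanged. In \eqref{NS} this amounts to replacing $\kappa$ by $A\kappa$. It therefore suffices to apply (ii) to the coefficients $(\mu,A\kappa)$ with $A$ large.
\end{proof}

\begin{proof}[Proof of Corollary C]
Choose $f$ by Theorem B(i), with $\cK$ containing the shock $m=m_1$. We use the standard properties of the integrated Evans function $\tilde D(\lambda,m)$; see \cite{GZ,ZS,Z} and the summary in \cite[\S5]{BFZ}. It is analytic in $\lambda$ near $\{\Re\lambda\ge0\}$ and jointly continuous in $(\lambda,m)$. Its nonzero zeros in that half-plane are the eigenvalues, and they are bounded locally uniformly in $m$. Finally, $\tilde D(0,m)$ is the product of a transversality coefficient and the Lopatinski determinant.

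The profiles are transversal, and the sign of $\Delta$ is the same for $\bar e_f$ as for $\bar e$. So $\tilde D(0,m)\neq0$ for $c_-<m\le m_1$. The set of speeds $m$ with an unstable eigenvalue is open by Rouch\'e's theorem, and it contains $m_1$. By spectral stability of weak shocks \cite{HuZ}, it is bounded away from $c_-$. Its infimum $m_*$ therefore lies in $(c_-,m_1)$ and does not belong to it. This proves (a).

As $m\to m_*$, every limit point of unstable eigenvalues is a zero of $\tilde D(\cdot,m_*)$ with $\Re\lambda\ge0$. By (a) such a zero is purely imaginary, and it is nonzero because $\tilde D(0,m_*)\neq0$. Limit points exist by (a) and the local bound on the zeros. This proves (b) and (c).
\end{proof}

\begin{thebibliography}{HLyZ}

\bibitem[BFZ]{BFZ} B. Barker, H. Freist\"uhler and K. Zumbrun, \emph{Convex entropy, Hopf bifurcation, and viscous and inviscid shock stability}, Arch. Ration. Mech. Anal. 217 (2015), 309--372. Section numbers refer to arXiv:1211.4489.

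\bibitem[BMZ]{BMZ} B. Barker, B. Melinand and K. Zumbrun, \emph{Existence and stability of steady noncharacteristic solutions on a finite interval of full compressible Navier--Stokes equations}, Confluentes Math. 15 (2023), 1--26.

\bibitem[BT]{BT} S. Bolotin and D. Treschev, \emph{On the problem of stability of viscous shocks}, arXiv:2511.19167.

\bibitem[Ca]{Ca} E. S. Cassedy, \emph{Dispersion relations in time-space periodic media. Part II: Unstable interactions}, Proc. IEEE 55 (1967), 1154--1168.

\bibitem[Ch]{Ch} K. W. Chang, \emph{Singular perturbations of a general boundary value problem}, SIAM J. Math. Anal. 3 (1972), 520--526.

\bibitem[DS]{DS} N. Dunford and J. T. Schwartz, \emph{Linear Operators, Part II}, Interscience, New York, 1963.

\bibitem[Er]{Er} J. J. Erpenbeck, \emph{Stability of step shocks}, Phys. Fluids 5 (1962), 1181--1187.

\bibitem[GZ]{GZ} R. Gardner and K. Zumbrun, \emph{The gap lemma and geometric criteria for instability of viscous shock profiles}, Comm. Pure Appl. Math. 51 (1998), 797--855.

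\bibitem[Gi]{Gi} D. Gilbarg, \emph{The existence and limit behavior of the one-dimensional shock layer}, Amer. J. Math. 73 (1951), 256--274.

\bibitem[Hu]{Hu} J. Humpherys, \emph{Spectral stability for strong ideal-gas shock layers}, arXiv:2610.22660.

\bibitem[HLyZ]{HLyZ} J. Humpherys, G. Lyng and K. Zumbrun, \emph{Spectral stability of ideal-gas shock layers}, Arch. Ration. Mech. Anal. 194 (2009), 1029--1079.

\bibitem[HuZ]{HuZ} J. Humpherys and K. Zumbrun, \emph{Spectral stability of small-amplitude shock profiles for dissipative symmetric hyperbolic--parabolic systems}, Z. Angew. Math. Phys. 53 (2002), 20--34.

\bibitem[M]{M} A. Majda, \emph{The stability of multi-dimensional shock fronts}, Mem. Amer. Math. Soc. 41 (1983), no. 275.

\bibitem[MP]{MP} R. Menikoff and B. Plohr, \emph{The Riemann problem for fluid flow of real materials}, Rev. Modern Phys. 61 (1989), 75--130.

\bibitem[Pa]{Pa} K. J. Palmer, \emph{Exponential dichotomies and transversal homoclinic points}, J. Differential Equations 55 (1984), 225--256.

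\bibitem[S]{S} R. G. Smith, \emph{The Riemann problem in gas dynamics}, Trans. Amer. Math. Soc. 249 (1979), 1--50.

\bibitem[SV]{SV} P. Stefanov and G. Vodev, \emph{Distribution of resonances for the Neumann problem in linear elasticity outside a strictly convex body}, Duke Math. J. 78 (1995), 677--714.

\bibitem[TaZ]{TaZ} S.-H. Tang and M. Zworski, \emph{From quasimodes to resonances}, Math. Res. Lett. 5 (1998), 261--272.

\bibitem[TZ]{TZ} B. Texier and K. Zumbrun, \emph{Hopf bifurcation of viscous shock waves in compressible gas- and magnetohydrodynamics}, Arch. Ration. Mech. Anal. 190 (2008), 107--140.

\bibitem[W]{W} H. Weyl, \emph{Shock waves in arbitrary fluids}, Comm. Pure Appl. Math. 2 (1949), 103--122.

\bibitem[Z]{Z} K. Zumbrun, \emph{Stability of large-amplitude shock waves of compressible Navier--Stokes equations}, Handbook of Mathematical Fluid Dynamics, Vol. III, North-Holland, 2004, 311--533.

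\bibitem[ZS]{ZS} K. Zumbrun and D. Serre, \emph{Viscous and inviscid stability of multidimensional planar shock fronts}, Indiana Univ. Math. J. 48 (1999), 937--992.

\end{thebibliography}
\end{document}
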